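\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\CF}{\mathsf{f}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{On the Fractional Moments of the Characteristic Polynomials of Non-Hermitian Random Matrices with Independent Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint moments $\E\prod_j|\det(M_n-z_j)|^{\gamma_j}$ of a matrix with independent identically distributed complex entries. We show that their ratio to the moments of the Complex Ginibre Ensemble is asymptotically an explicit function of the fourth absolute moment of the entries. The exponents are arbitrary positive numbers. The result is uniform over bounded configurations of points, which may merge at any rate and may lie inside, on or outside the unit circle. The entries need only a finite moment of order $\max\{4,\sum_j\gamma_j\}$, and this order is optimal.
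\end{abstract}

\section{Introduction}

Consider the random matrices
\begin{equation}\label{ens}
M_n=n^{-1/2}(x_{ab})_{a,b=1}^n,
\end{equation}
whose entries $x_{ab}$ are independent copies of a complex random variable $\xi$ with
\begin{equation}\label{mom}
\E\xi=\E\xi^2=0,\qquad \E|\xi|^2=1.
\end{equation}
Gaussian $\xi$ gives the Complex Ginibre Ensemble (GinUE). For any law of $\xi$ the eigenvalues obey the circular law \cite{TV10}. Their fluctuations depend on this law through $\kappa_{2,2}=\E|\xi|^4-2$, see \cite{CES}. We are interested in the correlation functions of the characteristic polynomials
\begin{equation}\label{F}
\CF_m(Z)=\E\prod_{j=1}^m|\det(M_n-z_j)|^{\gamma_j},\qquad Z=(z_1,\dots,z_m),\quad\gamma_j>0.
\end{equation}
Their values for GinUE are denoted by $\CF_m^{\rm Gin}(Z)$.

For $\gamma_1=\dots=\gamma_m=2$, Akemann and Vernizzi \cite{AV} found
\begin{equation}\label{AV}
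\CF_m^{\rm Gin}(Z)=n^{-mn}\prod_{l=n}^{n+m-1}l!\cdot
\frac{\det\big(K_n(\sqrt n z_j,\sqrt n z_k)\big)_{j,k=1}^m}{\prod_{j<k}n|z_j-z_k|^2},
\qquad K_n(z,w)=\sum_{l=0}^{n+m-1}\frac{(z\bar w)^l}{l!}.
\end{equation}
Afanasiev \cite{Af19} used supersymmetry to treat these exponents for general $\xi$ with $2m$ finite moments. He considered $z_j=z_0+\zeta_j/\sqrt n$ with fixed $\zeta_j$ and $|z_0|<1$, and showed that the Gaussian asymptotics is multiplied by $\exp\{\frac{m^2-m}{2}(1-|z_0|^2)^2\kappa_{2,2}\}$. His papers \cite{Af20,Af22} deal with the same exponents and the same scale for $\E\xi^2\ne0$.

Non-integer exponents require other methods. For GinUE, Webb and Wong \cite{WW} treated one point, and Bourgade, Dubach, Hartung and Keles \cite{BDHK} treated several. If the points stay in a compact subset of the open unit disc and $|z_j-z_k|\ge n^{-1/2+b}$ with $b>0$, then
\begin{equation}\label{FH}
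\CF_m^{\rm Gin}(Z)=(1+o(1))\prod_{j}n^{\gamma_j^2/8}e^{\gamma_jn(|z_j|^2-1)/2}
\frac{(2\pi)^{\gamma_j/4}}{\mathsf G(1+\gamma_j/2)}\prod_{j<k}|z_j-z_k|^{-\gamma_j\gamma_k/2},
\end{equation}
where $\mathsf G$ is the Barnes function. Merging points and the edge lead to different asymptotics \cite{DS}.

The work closest to ours is that of Cipolloni and Landon \cite{CL}. Using Dyson Brownian motion, they extended \eqref{FH}, with a factor depending on $\kappa_{2,2}$, to complex and real i.i.d.\ matrices. They assume that all moments of $\xi$ are finite, that the points are in the bulk, and that $|z_j-z_k|\ge n^{-1/2+b}$. Their result gives convergence to Gaussian multiplicative chaos; see \cite{CFG} for the critical case.

For the ensemble \eqref{ens}, \eqref{mom} we remove these three restrictions. Set
\begin{equation}\label{Q}
\alpha_j=\frac{\gamma_j}2,\quad \Gamma=\sum_j\gamma_j,\quad \ell_j=\max\{1-|z_j|^2,0\},\quad
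\cQ=\frac12\Big(\sum_j\alpha_j\ell_j\Big)^2-\frac12\sum_j\alpha_j\ell_j^2 .
\end{equation}

\begin{thm}\label{th1}
Let $M_n$ be defined by \eqref{ens} and \eqref{mom}, let $\gamma_1,\dots,\gamma_m>0$, and suppose that $\E|\xi|^{\max\{4,\Gamma\}}<\infty$. Then
\begin{enumerate}
\item[(i)] uniformly for $Z$ in any compact subset of $\mathbb C^m$,
\begin{equation}\label{main}
\CF_m(Z)=e^{\kappa_{2,2}\cQ}\,\CF_m^{\rm Gin}(Z)\,(1+o(1)),\qquad n\to\infty;
\end{equation}
\item[(ii)] if in addition $\E|\xi|^q<\infty$ for some $q>4$, the error $o(1)$ is $O(n^{-c})$ for some $c>0$.
\end{enumerate}
\end{thm}

\begin{rem}
The order $\max\{4,\Gamma\}$ is optimal. The fourth moment appears in \eqref{main}. If $\E|\xi|^\Gamma=\infty$, then $\CF_m=\infty$. Indeed, the support of $\xi$ is then infinite, so with positive probability the $(1,1)$ cofactors of all the matrices $M_n-z_j$ are nonzero. On this event the product in \eqref{F} grows like $|x_{11}|^\Gamma$.
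\end{rem}

\begin{rem}
If all $\gamma_j=2$, then $\cQ=\sum_{j<k}\ell_j\ell_k$. Hence \eqref{AV} and \eqref{main} give $\CF_m$ explicitly on all scales, in the bulk, at the edge and outside the disc. This contains the theorem of \cite{Af19}. Combining \eqref{FH} and \eqref{main} gives the formula of \cite{CL} for complex entries and positive exponents under the optimal moment condition. In the remaining regimes the theorem reduces the problem to GinUE; we do not evaluate $\CF_m^{\rm Gin}$ there. Entries with $\E\xi^2\neq0$, in particular real ones, are not covered.
\end{rem}

The proof interpolates between the law of $\xi$ and the Gaussian law. As in Green function comparison arguments \cite{TV15,CL}, the determinants are regularized below the spacing of the singular values. The fourth order term of the interpolation is of order one, and it involves resolvent entries that do not concentrate. We compute its expectation by integration by parts under the measure weighted by the determinants. No information on local eigenvalue statistics is needed, and so the mutual position of the points plays no role.

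The expansion behind the integration by parts goes back to \cite{KKP}. Related identities were used to control comparison terms at the Hermitian edge in \cite{LS}, for normal matrices in \cite{BDHK}, and to characterize local statistics in \cite{BH}.

The paper has three more sections. Section~\ref{s2} reduces the theorem to a statement on matrices with small entries. Section~\ref{s3} contains resolvent estimates and integration by parts under the weighted measure. The interpolation is carried out in Section~\ref{s4}.

\subsection{Notations}

We write $M=M_n=(h_{ab})$, $\partial_{ab}=\partial/\partial h_{ab}$ and $\db_{ab}=\partial/\partial\bar h_{ab}$. The matrix units are $e_{ab}$, and $\langle A\rangle=n^{-1}\tr A$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. The points $z_j$ stay in a fixed bounded set, and all estimates are uniform in them. Constants $C,c$ do not depend on $n$.

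A small number $\delta>0$, depending only on the exponents, is fixed at the end of the proof. We write $\tO(x)$ for $O(n^{C\delta}x)$, where the constant $C$ in the exponent does not depend on $\delta$.

For $W=M-z$ and $s>0$ put
\[
R(s)=(WW^*+s^2)^{-1},\quad \tilde R(s)=(W^*W+s^2)^{-1},\quad G(s)=W^*R(s),\quad v(s)=s\langle R(s)\rangle=s\langle\tilde R(s)\rangle,
\]
\[
H=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad
\cG(s)=(H-is)^{-1}=\begin{pmatrix}isR&G^*\\G&is\tilde R\end{pmatrix},\qquad
g(z)=-\frac{\bar z}{\max\{1,|z|^2\}}.
\]
A subscript $j$ means that $z=z_j$. Note that $1+z_jg(z_j)=\ell_j$ and
\begin{equation}\label{alg}
WG=1-s^2R,\qquad GW=1-s^2\tilde R,\qquad G^*G\le R.
\end{equation}

\section{Reduction to small entries}\label{s2}

Let $n^{-\delta}\le r=r_n\to0$. We call a law $\mu=\mu_n$ of a complex random variable $h$ \emph{admissible} if
\begin{equation}\label{adm}
|h|\le r,\qquad |\E h|+|\E h^2|+\big|\E|h|^2-n^{-1}\big|\le Crn^{-2},\qquad \E|h|^4\le Cn^{-2}.
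\end{equation}
For a finite measure $\mu$ let $\CF(\mu)$ be the integral of $F_0=\prod_j|\det(M-z_j)|^{\gamma_j}$ against $\prod_{a,b}\mu(dh_{ab})$.

\begin{prop}\label{pr}
There are $\delta,c>0$ such that for any admissible $\mu_0$ and $\mu_1$
\[
\log\frac{\CF(\mu_1)}{\CF(\mu_0)}=\cQ\,n^2\int|w|^4\,(\mu_1-\mu_0)(dw)+O(r^c).
\]
\end{prop}

The proposition is proved in Sections~\ref{s3} and~\ref{s4}.

\subsection{Proof of Theorem \ref{th1}}

Let $h=\xi/\sqrt n$, and let $q\ge\max\{4,\Gamma\}$ be such that $\E|\xi|^q<\infty$. If $r\ge n^{-\delta}$ tends to zero slowly enough, then
\begin{equation}\label{tail}
n^2\,\E\{(|h|/r)^q;\ |h|>r\}=n^{2-q/2}r^{-q}\,\E\{|\xi|^q;\ |\xi|>r\sqrt n\}\le r .
\end{equation}
For $q>4$ one can take $r$ to be a small negative power of $n$. The same $r$ works for Gaussian $\xi$.

As a function of one entry, $F_0$ has the form $f(w)=\prod_j|A_j+B_jw|^{\gamma_j}$. Let $\sigma$ be the uniform probability measure on the circle $|w|=r$. Jensen's inequality and Jensen's formula give
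\[
\int f\,d\sigma\ge\exp\int\log f\,d\sigma=\prod_j\max\{|A_j|,r|B_j|\}^{\gamma_j}.
\]
Consequently $f(w)\le(2|w|/r)^\Gamma\int f\,d\sigma$ for $|w|\ge r$.

Let $\mu'$ be the restriction of the law of $h$ to the disc $|w|\le r$, and put
\[
\mu''=\mu'+\E\{(2|h|/r)^\Gamma;\ |h|>r\}\,\sigma .
\]
Applying the last inequality to one entry at a time, we get $\CF(\mu')\le\CF_m(Z)\le\CF(\mu'')$.

By \eqref{tail}, the masses of $\mu'$ and $\mu''$ are $1+O(rn^{-2})$, and their mixed moments of order at most four differ from those of $h$ by $O(rn^{-2})$. So normalizing these measures multiplies $\CF$ by $1+O(r)$. The normalized measures are admissible, with fourth absolute moment $n^{-2}(\E|\xi|^4+O(r))$. The same construction applies to GinUE. Proposition~\ref{pr} now gives \eqref{main} with error $O(r^c)$, which proves both parts. \qed

\section{Estimates under the weighted measure}\label{s3}

From now on the entries $h_{ab}$ are i.i.d.\ with an admissible law. Fix $\eta\in[r/n,1/n]$. When the argument $s$ is omitted, it equals $\eta$. Define
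\[
F=\prod_j\det(W_jW_j^*+\eta^2)^{\alpha_j},\qquad S=\sum_j\alpha_jG_j,\qquad
\cL\{\Phi\}=\frac{\E\Phi}{\E F},\qquad \E_F\{P\}=\cL\{FP\}.
\]
The probability measure $\Pb_F$ corresponding to $\E_F$ is invariant under simultaneous permutations of rows and columns. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has $\Pb_F$-probability $O(n^{-D})$ for every $D$. All quantities whose $\E_F$-expectation we take are deterministically bounded by a power of $n$, so such complements are negligible.

Direct computation gives
\begin{equation}\label{der}
\partial_{ab}F=FS_{ba},\quad \db_{ab}F=F(S^*)_{ab},\quad
\db_{ab}R(s)=-G(s)^*e_{ba}R(s),\quad \db_{ab}G(s)=s^2\tilde R(s)e_{ba}R(s).
\end{equation}
Since $\det(WW^*+\eta^2)=|\det(H-i\eta)|$, the formula for a rank two perturbation of a determinant gives
\begin{equation}\label{one}
F(M+we_{ab})=F(M)\prod_j\Big(|1+w(G_j)_{ba}|^2+|w|^2\eta^2(R_j)_{aa}(\tilde R_j)_{bb}\Big)^{\alpha_j}.
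\end{equation}

\subsection{A weak local law}

We follow the usual scheme for weak local laws \cite{BYY,EKYY}. It uses the randomness of only one row and one column at a time, and therefore survives the weight $F$.

Write $h=h^<+h^>$, where $h^<$ is the centred version of $h\mathbf 1_{|h|\le n^{-1/10}}$. By \eqref{adm}, $\E|h^>|\le Cn^{-17/10}$ and $\E|h^<|^2=n^{-1}+O(n^{-9/5})$. Put
\[
\varrho_a=\sum_c(|h^>_{ac}|+|h^>_{ca}|),\quad \varrho=\frac1n\sum_a\varrho_a,\quad s_0=n^{-1+\delta},\quad
\varepsilon(s)=n^{\delta/4}\big(n^{-1/10}+(ns)^{-1/2}\big).
\]

\begin{lem}\label{l1}
W.o.p., for all $j$ and all $s\in[s_0,2]$,
\[
\max_{x,y}|\cG_j(s)_{xy}|\le C,\qquad |\langle G_j(s)\rangle-g(z_j)|\le C(s+\varepsilon(s)+\varrho)^{1/3}.
\]
\end{lem}

\begin{proof}
We drop the index $j$. Resampling the $a$-th row and column of $M$ changes $H$ by a matrix of rank at most $4$ and norm at most $Cn$. It therefore changes $F$ by a factor at most $n^C$. Thus, if the conditional probability of an event given all other entries is at most $n^{-D}$, its $\Pb_F$-probability is at most $n^{C-D}$. We apply this to two kinds of events.

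First, the probability that the $a$-th row and column contain $K$ entries of modulus larger than $n^{-1/10}$ is at most $(Cn^{-3/5})^K$. Since $r\to0$, we have $\max_a\varrho_a\le\sqrt r$ w.o.p.

Second, we use the large deviation bounds of \cite[Lemma 3.8]{EKYY}. Let $y_c,y_c'$ be independent copies of $h^<$, and let the coefficients $A_c,A_{cd}$ be deterministic. With probability $1-O(n^{-D})$ for every $D$,
\begin{align*}
\Big|\sum_cA_cy_c\Big|&\le n^{\delta/4}\big(n^{-1/10}\max|A_c|+n^{-1/2}\|A\|_2\big),\\
\Big|\sum_{c,d}y_cA_{cd}\bar y_d-\frac1n\tr A\Big|+\Big|\sum_{c,d}y_cA_{cd}y'_d\Big|
&\le n^{\delta/4}\big(n^{-1/10}\max|A_{cd}|+n^{-1}\|A\|_2\big).
\end{align*}
Let $\cG^{(a)}$ be the resolvent built from $M$ with the $a$-th row and column removed. We apply these bounds to the four blocks of $\cG^{(a)}(s)$ and to their rows and columns, for all $a$ and all $s$ in a grid of mesh $n^{-10}$. The resolvents are $n^2$-Lipschitz in $s$, so the bounds extend to all $s\in[s_0,2]$ with a negligible error. The rest of the proof is deterministic.

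Let $A_{[ab]}$ denote the $2\times2$ submatrix with rows $a,n+a$ and columns $b,n+b$. For $b,c\ne a$ the Schur complement formulas read
\begin{gather*}
\cG_{[aa]}^{-1}=H_{[aa]}-is-\sum_{c,d\ne a}H_{[ac]}\cG^{(a)}_{[cd]}H_{[da]},\qquad
\cG_{[ab]}=-\cG_{[aa]}\sum_{c\ne a}H_{[ac]}\cG^{(a)}_{[cb]},\\
\cG^{(a)}_{[bc]}=\cG_{[bc]}-\cG_{[ba]}\cG_{[aa]}^{-1}\cG_{[ac]}.
\end{gather*}
Put $u=s+v(s)$ and $N=u^2+|z|^2$. Suppose that on an interval $[s,2]$
\begin{equation}\label{hyp}
N\ge1/2,\quad\text{and all entries of $\cG$ and of every $\cG^{(a)}$ are at most $3$ in modulus.}
\end{equation}
This is true for $s=2$.

Each row and column of $\cG^{(a)}$ then has squared norm at most $3/s$, because $\cG\cG^*=\cG^*\cG=s^{-1}\Im\cG$, and likewise for the minor. By interlacing, the trace of either diagonal block of $\cG^{(a)}$, divided by $n$, is $iv+O(1/(ns))$. The diagonal entries of the double sum above are quadratic forms in the $a$-th row or column of $M$. Its off-diagonal entries are bilinear forms in this row and this column. We bound the parts containing only $h^<$ by the large deviation estimates and the remaining parts by $C\varrho_a$. This gives
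\[
\cG_{[aa]}^{-1}=-\begin{pmatrix}iu&z\\\bar z&iu\end{pmatrix}+O(\varepsilon+\varrho_a),
\]
and hence, for $b\ne a$,
\begin{equation}\label{blocks}
\cG_{[aa]}=\frac1N\begin{pmatrix}iu&-z\\-\bar z&iu\end{pmatrix}+O(\varepsilon+\varrho_a),\qquad
\cG_{[ab]}=O(\varepsilon+\varrho_a).
\end{equation}
The errors are $o(1)$. So the entries of $\cG$ and $\cG^{(a)}$ are at most $\sqrt2+o(1)$.

Let $\epsilon=\varepsilon(s)+\varrho$. Averaging \eqref{blocks} over $a$, we obtain for every $t\in[s,2]$
\[
u(t)\big(u(t)^2+|z|^2-1\big)=tN(t)+O(\epsilon).
\]
Let $\lambda=\max\{1-|z|^2,0\}^{1/2}$, and let $d=C'\epsilon^{1/3}$ with $C'$ large. If $\lambda>2d$, then $u(t)\ne\lambda-d$, since otherwise the left side would be at most $-d^3$. As $u(2)\ge2$, continuity gives $u(s)\ge\lambda-2d$. This is trivially true when $\lambda\le2d$. In particular $N\ge1-o(1)$.

Thus \eqref{hyp} improves itself, and by continuity it holds down to $s_0$. Finally, if $u(s)>\lambda$, the equation gives $(u(s)-\lambda)^3\le C(s+\epsilon)$. Hence $N=\max\{1,|z|^2\}+O((s+\epsilon)^{1/3})$, and the lemma follows from \eqref{blocks}.
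\end{proof}

\subsection{Integration by parts}

We call $\Phi=FP$ \emph{regular} if $P$ is a polynomial in entries of the matrices $\cG_j(s)$, $s\in[\eta,1]$, such that its degree is bounded in terms of $\Gamma$ and the sum of the moduli of its coefficients is $O(1)$. Derivatives of bounded order of a regular function are regular.

\begin{lem}\label{l2}
W.o.p.\ all entries of $\cG_j(s)$, $s\ge\eta$, are $\tO(1)$. For regular $\Phi$ we have
\begin{gather}
\cL\Big\{\sup_{|w|\le r}\big|\Phi|_{h_{ab}=w}\big|\Big\}=\tO(1),\qquad
\cL\{\Phi|_{h_{ab}=0}\}=\cL\{\Phi\}+\tO(n^{-1}),\label{sup}\\
\cL\{h_{ab}\Phi\}=\frac1n\cL\{\db_{ab}\Phi\}
+\sum_{p+q=2}\frac{\E h^{p+1}\bar h^q}{p!\,q!}\cL\{\partial_{ab}^p\db_{ab}^q\Phi\}+\tO(n^{-2}).\label{ibp}
\end{gather}
The conjugate formula holds for $\cL\{\bar h_{ab}\Phi\}$.
\end{lem}

\begin{proof}
Work on the event of Lemma~\ref{l1}, and change $h_{ab}$ by at most $2r$. Since $r\to0$, the resolvent identity shows that the entries of $\cG_j(s)$ remain $O(1)$ for $s\ge s_0$.

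The bound $|(\cG^2)_{xy}|\le s^{-1}\max_{x,y}|\cG_{xy}|$ shows that $s\max_{x,y}|\cG(s)_{xy}|$ is nondecreasing in $s$ (this observation is from \cite{BKY}). So the entries are $O(n^{2\delta})$ for all $s\ge\eta$, both before and after the change. By \eqref{one}, $F$ is multiplied by $\tO(1)$. Off the event, the same quantities are at most a power of $n$. This proves the first claim and the first part of \eqref{sup}.

The remaining formulas follow from Taylor expansion in $h_{ab}$ at zero. We use \eqref{adm}, the bound $\E|h|^3\le Cn^{-3/2}$, and the fact that the supremum in \eqref{sup} is independent of $h_{ab}$. Expansion to first order gives the second part of \eqref{sup}. Expansion to second order gives \eqref{ibp} with the derivatives evaluated at $h_{ab}=0$, and the second part of \eqref{sup} removes this restriction.
\end{proof}

We record three consequences. The sum in \eqref{ibp} is $\tO(n^{-3/2})$. Therefore, if $X$ is a matrix such that all the functions $FX_{ba}/t$ are regular for some number $t>0$, then
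\begin{equation}\label{loop}
\E_F\tr MX=\frac1n\E_F\Big\{\tr XS^*+\sum_{a,b}\db_{ab}X_{ba}\Big\}+\tO(tn^{1/2}).
\end{equation}
Next, \eqref{sup} gives $\E_F\varrho=\tO(n\E|h^>|)=\tO(n^{-7/10})$. By Markov's inequality and Lemma~\ref{l1}, outside an event of $\Pb_F$-probability $\tO(n^{-3/5})$,
\begin{equation}\label{av}
\langle G_j(s)\rangle=g(z_j)+\tO((ns)^{-1/6}),\qquad s_0\le s\le n^{-9/10}.
\end{equation}
Finally, $x/(x^2+\eta^2)\le C\int_\eta^\infty(x^2+s^2)^{-1}ds$ for $x\ge0$. Since $v_j(s)=\tO(1)$ and $v_j(s)\le1/s$, w.o.p.
\begin{equation}\label{norms}
\|G_j\|_2\le\|G_j\|_1\le Cn\int_\eta^\infty v_j(s)\frac{ds}s=\tO(n).
\end{equation}

\subsection{Approximate unitary invariance}

Consider the first order operators
\[
\cD_{ab}=\sum_c\big(h_{bc}\partial_{ac}-\bar h_{ac}\db_{bc}-h_{ca}\partial_{cb}+\bar h_{cb}\db_{ca}\big).
\]
They satisfy $\cD_{ab}M=[e_{ab},M]$ and $\cD_{ab}M^*=[e_{ab},M^*]$. Hence $\cD_{ab}F=0$. If $X$ is any of $R_j,\tilde R_j,G_j,G_j^*$, then
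\begin{equation}\label{act}
\cD_{ab}X_{cd}=\delta_{ca}X_{bd}-\delta_{db}X_{ca}.
\end{equation}
Moreover,
\begin{equation}\label{comm}
[\cD_{ab},\partial_{cd}]=\delta_{da}\partial_{cb}-\delta_{cb}\partial_{ad},\qquad
[\cD_{ab},\db_{cd}]=\delta_{ca}\db_{bd}-\delta_{db}\db_{ca}.
\end{equation}

\begin{lem}\label{l3}
If $\Phi$ is regular, then $\cL\{\cD_{ab}\Phi\}=\tO(n^{-1/2})$. If $p\ne q$ and $p+q\le4$, then $\cL\{\partial_{12}^p\db_{12}^qF\}=\tO(n^{-1})$.
\end{lem}

\begin{proof}
Apply \eqref{ibp} to the $4n$ terms of $\cD_{ab}\Phi$. The leading terms cancel in pairs, which proves the first claim.

Let $\Phi=\partial_{12}^p\db_{12}^qF$. By \eqref{comm}, $\cD_{22}\Phi=(p-q)\Phi$ and $\cD_{11}\Phi=(q-p)\Phi$. By \eqref{ibp}, up to an error $\tO(n^{-1})$, the quantity $\cL\{\cD_{22}\Phi\}$ is a sum of $O(n)$ terms $O(n^{-3/2})\cL\{\Psi\}$. Here $\Psi$ is a third order derivative of $\Phi$ in one entry $h_{2c}$ or $h_{c2}$ and its conjugate.

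If $c\ne1$, these derivatives commute with $\cD_{11}$. Then $\cD_{11}\Psi=(q-p)\Psi$, and $\cL\{\Psi\}=\tO(n^{-1/2})$ by the first claim. The terms with $c=1$ contribute $\tO(n^{-3/2})$. The total is $\tO(n^{-1})$.
\end{proof}

\section{Asymptotic analysis}\label{s4}

\subsection{Traces at the scale $\eta$}

The local law does not reach the scale $\eta$. To get there for the traces that we need, we show that left and right singular vectors with small singular values are nearly orthogonal. Much sharper bounds of this kind are known for the unweighted measure when all moments are finite \cite{CEHS}. Here a weak bound follows from a positive term in \eqref{loop}. Put $c_0=1/6000$.

\begin{lem}\label{l4}
For all $j,k$,
\[
\E_F|\langle G_j\rangle-g(z_j)|+n^{-2}\,\E_F|\tr G_kG_j|=\tO(n^{-c_0}).
\]
\end{lem}

\begin{proof}
\emph{Step 1: overlaps.} Fix $k$ and put
\[
\eta_2=n^{-9/10},\quad \nu=n^{-1/140},\quad B=\eta_2^2R_k(\eta_2),\quad G'=G_k(\eta_2),\quad
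\omega_j=\eta^2\tr B\tilde R_j\ge0 .
\]
Then $0\le B\le1$, and $\tr B=O(n^{1/10})$ w.o.p. We claim that
\begin{equation}\label{om}
\E_F\,\omega_j^2=\tO(\nu).
\end{equation}

Let $\zeta=z_k+\overline{g(z_k)}$ if this number has modulus larger than $\nu$, and $\zeta=0$ otherwise. Put $T=S-n\bar\zeta$. Apply \eqref{loop} with $X=BT$ and $t=n\eta_2$. By \eqref{der},
\[
\E_F\tr MBT=\E_F\Big\{\frac1n\tr BTS^*-\overline{\langle G'\rangle}\tr BT+\frac1n\sum_j\alpha_j\omega_j\tr R_j\Big\}+\tO(n^{3/5}).
\]
On the other hand, $BW_k=\eta_2^2G'^*$, and $[T,M]=\sum_j\alpha_j\eta^2(R_j-\tilde R_j)$ has norm $O(1)$ by \eqref{alg}. So w.o.p.
\[
\tr MBT=z_k\tr BT+\eta_2^2\tr G'^*T+\tr B[T,M]=z_k\tr BT+\tO(n^{1/5}).
\]
Since $S^*=T^*+n\zeta$, we arrive at
\begin{equation}\label{pos}
\frac1n\E_F\Big\{\tr BTT^*+\sum_j\alpha_j\omega_j\tr R_j\Big\}
=\E_F\Big\{\big(z_k+\overline{\langle G'\rangle}-\zeta\big)\tr BT\Big\}+\tO(n^{3/5}).
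\end{equation}
All terms on the left are nonnegative.

By \eqref{norms}, w.o.p.\ $|\tr BT|\le\tO(n)+n|\zeta|\tr B=\tO(n^{11/10})$. Hence the exceptional event in \eqref{av} contributes $\tO(n^{1/2})$ to the right side. Off this event, $|\langle G'\rangle-g(z_k)|\le\nu^2$ if $\delta$ is small.

If $\zeta=0$, the expression averaged on the right of \eqref{pos} is $\tO(\nu n)$. If $|\zeta|>\nu$, it is at most
\[
\tO(\nu^2n)+\nu^2n|\zeta|\tr B\le\tO(\nu^2n)+\nu n|\zeta|^2\tr B\le\tO(\nu n)+\frac{2\nu}n\tr BTT^* .
\]
Here we used $n^2|\zeta|^2\tr B\le2\tr BTT^*+2\|S\|_2^2$. The last term is absorbed by the left side of \eqref{pos}.

In both cases $\E_F\{\omega_j\tr R_j\}=\tO(\nu n^2)$. Since $\omega_j\le\eta^2\tr\tilde R_j=\eta^2\tr R_j$ and $\eta\le1/n$, this proves \eqref{om}.

\emph{Step 2: change of scale.} Let $\eta_1=n^{-1+1/1000}$, $A_j=\eta_1^2R_j(\eta_1)$ and $\tilde A_j=\eta_1^2\tilde R_j(\eta_1)$. We have $A_k\le B$ and $\tilde A_j\le\eta_1^2\tilde R_j$. So $\Omega_{kj}=\|A_k^{1/2}\tilde A_j^{1/2}\|_2$ satisfies $\Omega_{kj}^2\le(\eta_1/\eta)^2\omega_j$, and by \eqref{om}
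\[
\E_F\Omega_{kj}=\tO(n^{1/1000-1/560})=\tO(n^{-c_0}).
\]
The singular value decomposition of $W_j$ gives
\[
J_j:=G_j-G_j(\eta_1)=(1-\eta^2/\eta_1^2)\,\tilde A_j^{1/2}G_jA_j^{1/2}.
\]
Therefore $|\tr J_j|\le\|G_j\|_2\Omega_{jj}$ and $|\tr J_kJ_j|\le\|G_k\|_2\|G_j\|_2\Omega_{kj}$. Also $\|J_j\|_2\le\|G_j\|_2$, and w.o.p.\ $\|G_j(\eta_1)\|_2^2\le\tr R_j(\eta_1)=O(n^{2-1/1000})$. The lemma follows from these bounds, \eqref{norms}, and \eqref{av} at $s=\eta_1$.
\end{proof}

\subsection{Moments of the resolvent entries}

The next bounds lose no factor $n^{C\delta}$. They allow us to remove the regularization and to work with exactly four moments.

\begin{lem}\label{l5}
We have $\E_Fv_j^2\le C$. For every fixed integer $p\ge1$ and $a\ne b$,
\[
\E_F\big\{|(G_j)_{ba}|^{2p}+(\eta R_j)_{aa}^{2p}+(\eta\tilde R_j)_{bb}^{2p}\big\}\le C(n\eta)^{-C_p}.
\]
\end{lem}

\begin{proof}
Let $V=\sum_jv_j$, and apply \eqref{loop} with $X=V^pS$, $p\ge0$. By \eqref{der},
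\[
\sum_{a,b}\db_{ab}S_{ba}=n^2\sum_j\alpha_jv_j^2,\qquad
\Big|\sum_{a,b}S_{ba}\db_{ab}V\Big|=\frac\eta n\Big|\sum_j\tr SR_jG_j^*\Big|\le\frac{Cn^2V}{(n\eta)^2}.
\]
In the second formula we used $\|R_j\|\le\eta^{-2}$ and $\|G_j\|_2^2\le nv_j/\eta$. Further, $\langle MS\rangle=\sum_j\alpha_j(1+z_j\langle G_j\rangle-\eta v_j)$. So Lemma~\ref{l4} gives $\E_F\{V^p|\langle MS\rangle|\}\le C\E_FV^p+o(1)$. Dropping the nonnegative term $V^p\tr SS^*$, we get
\[
\E_FV^{p+2}\le C\big(1+p(n\eta)^{-2}\big)\E_FV^p+o(1).
\]
This proves the first claim and bounds every moment of $V$ by a power of $(n\eta)^{-1}$.

Now drop the index $j$ and put $\varphi=\eta R_{11}$. Lemma~\ref{l3} and \eqref{act}, applied to $\cD_{12}(F\varphi^{p-1}\eta R_{12})$, give
\[
\E_F\varphi^p=\E_F\big\{\varphi^{p-1}\eta R_{22}+(p-1)\varphi^{p-2}\eta^2|R_{12}|^2\big\}+o(1).
\]
By permutation invariance we may replace the index $2$ by an average over all indices, at the cost $\tO(n^{-1})$. Since $\eta^2\sum_b|R_{1b}|^2\le\varphi/\eta$,
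\[
\E_F\varphi^p\le\E_F\big\{\varphi^{p-1}\big(v+p/(n\eta)\big)\big\}+o(1).
\]
H\"older's inequality gives the required bound for $\varphi$. The same argument applies to $\eta\tilde R_{11}$.

Similarly, $\cD_{23}\big(FG_{21}^p(G^*)_{12}^{p-1}(G^*)_{13}\big)$ and the bound $\sum_b|G_{b1}|^2\le\varphi/\eta$ give
\[
\E_F|G_{21}|^{2p}=p\,\E_F\big\{|G_{21}|^{2p-2}|G_{31}|^2\big\}+o(1)\le\frac p{n\eta}\E_F\big\{|G_{21}|^{2p-2}\varphi\big\}+o(1).
\]
One more application of H\"older's inequality finishes the proof.
\end{proof}

\subsection{The fourth order term}

\begin{lem}\label{l6}
With $\cQ$ defined in \eqref{Q}, $\cL\{\partial_{12}^2\db_{12}^2F\}=4\cQ+\tO(n^{-c_0})$.
\end{lem}

\begin{proof}
In this proof $\approx$ means equality up to $\tO(n^{-c_0})$. Put
\[
\Delta=\frac1n\sum_b\partial_{1b}\db_{1b},\qquad \cE=\sum_bh_{1b}\partial_{1b}.
\]
By \eqref{comm},
\[
\cD_{23}\,\partial_{12}^2\db_{12}\db_{13}F=2\,\partial_{12}\db_{12}\partial_{13}\db_{13}F-\partial_{12}^2\db_{12}^2F .
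\]
Lemma~\ref{l3} and permutation invariance then give
\begin{equation}\label{d2}
\cL\{\partial_{12}^2\db_{12}^2F\}\approx2\,\cL\{\Delta^2F\}.
\end{equation}

By \eqref{ibp}, $\cL\{\Delta\Phi\}\approx\cL\{\cE\Phi\}$ for regular $\Phi$. The function $\Delta F$ is regular. So is $\cE F=F\sum_j\alpha_jY_j$, where
\[
Y_j=(MG_j)_{11}=1+z_j(G_j)_{11}-\eta^2(R_j)_{11}.
\]
Since $\Delta\cE=\cE\Delta+\Delta$, we obtain
\[
\cL\{\Delta^2F\}\approx\cL\{\cE\Delta F\}=\cL\{\Delta(\cE-1)F\}\approx\cL\{\cE(\cE-1)F\}.
\]
From $\cE M=e_{11}M$ and $\cE M^*=0$ we get $\cE G_j=-G_je_{11}MG_j$, and so $\cE Y_j=Y_j-Y_j^2$. Thus
\begin{equation}\label{YY}
\cL\{\Delta^2F\}\approx\E_F\Big\{\Big(\sum_j\alpha_jY_j\Big)^2-\sum_j\alpha_jY_j^2\Big\}.
\end{equation}

The point of \eqref{YY} is that it contains no $\bar Y_j$. Therefore the traces $\tr G_kG_j^*$, which do not concentrate, never appear. Indeed, Lemma~\ref{l3} applied to $\cD_{12}\big(F(G_j)_{11}(G_k)_{12}\big)$ gives
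\begin{align*}
\E_F\{(G_j)_{11}(G_k)_{11}\}&\approx\E_F\{(G_j)_{11}(G_k)_{22}+(G_j)_{21}(G_k)_{12}\}\\
&\approx\E_F\{\langle G_j\rangle\langle G_k\rangle+n^{-2}\tr G_jG_k\}\approx g(z_j)g(z_k).
\end{align*}
The last two steps use permutation invariance and Lemma~\ref{l4}. Likewise $\E_F(G_j)_{11}\approx g(z_j)$. Also $\eta^2(R_j)_{11}=\tO(\eta)$ w.o.p. Hence $\E_F\{Y_jY_k\}\approx\ell_j\ell_k$, and the right side of \eqref{YY} is $\approx2\cQ$. Together with \eqref{d2} this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{pr}}

For $t\in[0,1]$ the law $\mu_t=(1-t)\mu_0+t\mu_1$ is admissible. Let $\E_t$ and $\cL_t$ correspond to it. All the preceding estimates are uniform in $t$, and
\begin{equation}\label{int}
\frac d{dt}\log\E_tF=\sum_{a,b}\int\cL_t\{F|_{h_{ab}=w}\}\,(\mu_1-\mu_0)(dw).
\end{equation}
For $a=b$, a second order Taylor expansion, \eqref{adm} and \eqref{sup} bound the summand by $\tO(n^{-3/2})$. These terms contribute $\tO(n^{-1/2})$ in total.

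Let $a\ne b$ and $f(w)=F|_{h_{ab}=w}$. Let $f_4$ be the Taylor polynomial of $f$ of degree four in $w,\bar w$ at zero, and let
\[
\Lambda=1+\sum_j\Big(|(G_j)_{ba}|+\eta(R_j)_{aa}+\eta(\tilde R_j)_{bb}\Big)\Big|_{h_{ab}=0}.
\]
By \eqref{one}, the derivatives of $f$ of order $k\le4$ at zero are $O(f(0)\Lambda^k)$. Moreover,
\begin{equation}\label{rem}
|f(w)-f_4(w)|\le Cf(0)|w|^5\Lambda^{5+\Gamma},\qquad|w|\le1 .
\end{equation}
If $|w|\Lambda\le1/4$, this is Taylor's formula, because each bracket in \eqref{one} lies between $9/16$ and $2$. Otherwise both $f(w)$ and $|f_4(w)|$ are at most $Cf(0)(|w|\Lambda)^{5+\Gamma}$. By Lemma~\ref{l5} and the second part of \eqref{sup},
\[
\cL_t\{f(0)\Lambda^{5+\Gamma}\}\le C(n\eta)^{-C_1},
\]
where $C_1>0$ depends only on $\Gamma$.

We now integrate the expansion of $f$ against $\mu_1-\mu_0$. The constant term cancels. Since $\int|w|^5d\mu_i\le Crn^{-2}$, the remainder \eqref{rem} contributes $O(rn^{-2}(n\eta)^{-C_1})$. By \eqref{adm}, the same bound holds for the terms of degree one and two.

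In the terms of degree three and four, \eqref{sup} lets us drop the restriction $h_{ab}=0$ at the total cost $\tO(n^{-5/2})$. By Lemma~\ref{l3}, those with different powers of $w$ and $\bar w$ contribute $\tO(n^{-5/2})$. The only term left is $\frac14|w|^4\cL_t\{\partial_{ab}^2\db_{ab}^2F\}$, and it is given by Lemma~\ref{l6}. Summing over $a,b$ and integrating \eqref{int} over $t$, we obtain
\begin{equation}\label{regul}
\log\frac{\E_1F}{\E_0F}=\cQ\,n^2\int|w|^4(\mu_1-\mu_0)(dw)+O\big(r(n\eta)^{-C_1}\big)+\tO(n^{-c_0}).
\end{equation}

It remains to remove the regularization. The eigenvalues of $\eta^2R_j$ lie in $[0,1]$, so
\[
1\ge\frac{F_0}F=\prod_j\det(1-\eta^2R_j)^{\alpha_j}\ge1-C\sum_j\eta^2\tr R_j=1-Cn\eta\sum_jv_j .
\]
By the first claim of Lemma~\ref{l5}, $\CF(\mu_i)=(1+O(n\eta))\,\E_iF$ for $i=0,1$.

Choose $\eta=r^c/n$ with $c=1/(C_1+1)$, so that $n\eta=r(n\eta)^{-C_1}=r^c$. Finally, take $\delta$ small enough for the preceding estimates to apply and for the last error in \eqref{regul} to be $O(n^{-\delta})=O(r)$. This proves Proposition~\ref{pr}, and with it Theorem~\ref{th1}. \qed

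\begin{thebibliography}{99}\small
\bibitem{Af19} Ie.~Afanasiev, On the correlation functions of the characteristic polynomials of non-Hermitian random matrices with independent entries, J. Stat. Phys. 176 (2019); arXiv:1902.09390.
\bibitem{Af20} Ie.~Afanasiev, On the correlation functions of the characteristic polynomials of real random matrices with independent entries, J. Math. Phys. Anal. Geom. 16 (2020).
\bibitem{Af22} Ie.~Afanasiev, On the correlation functions of the characteristic polynomials of random matrices with independent entries: interpolation between complex and real cases, arXiv:2201.00219.
\bibitem{AV} G.~Akemann, G.~Vernizzi, Characteristic polynomials of complex random matrix models, Nucl. Phys. B 660 (2003).
\bibitem{BKY} R.~Bauerschmidt, A.~Knowles, H.-T.~Yau, Local semicircle law for random regular graphs, Comm. Pure Appl. Math. 70 (2017).
\bibitem{BDHK} P.~Bourgade, G.~Dubach, L.~Hartung, A.~Keles, Fisher--Hartwig asymptotics for non-Hermitian random matrices, arXiv:2512.09123.
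\bibitem{BH} P.~Bourgade, J.~Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.
\bibitem{BYY} P.~Bourgade, H.-T.~Yau, J.~Yin, Local circular law for random matrices, Probab. Theory Related Fields 159 (2014).
\bibitem{CFG} Y.~Cai, X.~Fang, F.~Guo, Critical characteristic-polynomial chaos for complex iid matrices, arXiv:2611.01794.
\bibitem{CEHS} G.~Cipolloni, L.~Erd\H os, J.~Henheik, D.~Schr\"oder, Optimal lower bound on eigenvector overlaps for non-Hermitian ensembles, J. Funct. Anal. 287 (2024).
\bibitem{CES} G.~Cipolloni, L.~Erd\H os, D.~Schr\"oder, Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices, Comm. Pure Appl. Math. 76 (2023).
\bibitem{CL} G.~Cipolloni, B.~Landon, Gaussian multiplicative chaos for i.i.d.\ matrices, arXiv:2605.29962.
\bibitem{DS} A.~Dea\~no, N.~Simm, Characteristic polynomials of complex random matrices and Painlev\'e transcendents, Int. Math. Res. Not. (2022).
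\bibitem{EKYY} L.~Erd\H os, A.~Knowles, H.-T.~Yau, J.~Yin, Spectral statistics of Erd\H os--R\'enyi graphs I: local semicircle law, Ann. Probab. 41 (2013).
\bibitem{KKP} A.~Khorunzhy, B.~Khoruzhenko, L.~Pastur, Asymptotic properties of large random matrices with independent entries, J. Math. Phys. 37 (1996).
\bibitem{LS} J.~O.~Lee, K.~Schnelli, Edge universality for deformed Wigner matrices, Rev. Math. Phys. 27 (2015).
\bibitem{TV10} T.~Tao, V.~Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M.~Krishnapur), Ann. Probab. 38 (2010).
\bibitem{TV15} T.~Tao, V.~Vu, Random matrices: universality of local spectral statistics of non-Hermitian matrices, Ann. Probab. 43 (2015).
\bibitem{WW} C.~Webb, M.~D.~Wong, On the moments of the characteristic polynomial of a Ginibre random matrix, Proc. Lond. Math. Soc. 118 (2019).
\end{thebibliography}

\end{document}
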